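\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\m}{\mathsf{m}}

\begin{document}
\title{Spacing distribution functions for the one-dimensional point-island model at finite diffusion rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the spacing distributions $p^{(k)}(s)$ of the one-dimensional point-island model with irreversible attachment from its lattice dynamics. The ratio $R$ of diffusion to deposition rates is finite, and we assume neither a fragmentation kernel nor independent gaps. We determine the distributions within constant factors for all spacings up to the crossover length $R^{1/3}$, and their logarithms to leading order beyond it. The tail $s^{-2}\exp(-Bs^4)$ of the sparse limit is accurate only while $s$ is at most of order $\theta^{3/28}R^{1/28}$, where $\theta$ is the coverage. The ultimate tail is a simple exponential. The independent interval approximation gives the correct power $s^{3k+2}$ for small $s$, but it is too small by a factor of order $s^k$ in the tail. In particular, it misses a factor $s$ in the capture zone distribution.
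\end{abstract}

\maketitle

\section{Introduction}

In the early stages of epitaxial growth, monomers land on a substrate at rate $F$ and hop at rate $D$ until they nucleate an island or attach to one. The island positions carry information about these processes, and much work has gone into their statistics. The simplest setting is the one-dimensional (1D) point-island model with critical nucleus size $i=1$. Its parameters are $R=D/F$ and the coverage $\theta=Ft$.

Let $\hat p^{(k)}(S)$ be the probability that the $(k+1)$th island to the right of a given island lies at distance $S$. If $N$ is the island density, the scaled spacing is $s=NS$ and the scaled distribution is $p^{(k)}(s)=\hat p^{(k)}(S)/N$. The capture zone distribution is $P(s)=2p^{(1)}(2s)$.

Several incompatible forms have been proposed for these functions. Blackman and Mulheran \cite{bm} assumed that a gap of length $\ell$ breaks at a rate proportional to $\ell^\gamma$ with $\gamma=5$, which gives a tail $\exp(-Bs^5)$. The generalized Wigner surmise (GWS) has a Gaussian tail \cite{pe}. Gonz\'alez, Pimpinelli and Einstein \cite{gpe}, hereafter GPE, measured $\gamma\approx4$ for $s<1.7$ and $\gamma\approx3$ for $s>1.7$. They built a two-regime model from these values and concluded that $p^{(0)}(s)$ decays as $\exp(-Bs^3)$. O'Neill \emph{et al.} \cite{oneill} found similar exponents, and attributed the slow nucleation in large gaps to an unsaturated monomer density.

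The closest rigorous work is by Georgiou and Wade \cite{gw}, hereafter GW. They treated Brownian monomers on an interval, in the long-time limit where monomers are sparse. The two-monomer problem studied by Castellano and Politi \cite{cp} then controls nucleation, and $\gamma=4$. GW proved that the gap distribution converges, and that the limit behaves as $s^2$ for small $s$ and as $s^{-2}\exp(-Bs^4)$ for large $s$. Their theorem concerns a single gap, and the limit is taken before $s\to\infty$, so it does not reach the crossover seen by GPE. For $k\geq1$, the published tails that we know of rest on the independent interval approximation (IIA) \cite{bm,gpe,grinfeld,bgm} or on a mean-field closure \cite{dfpe}.

Here we prove matching upper and lower bounds on the joint distribution of consecutive gaps in the lattice model, Eq.~(\ref{main}). They hold at finite $R$ and $\theta$, for small and large $s$. They locate the point at which the quartic tail fails, give the tail that replaces it, and measure the error of the IIA. In Sec.~II we define the model and state the result. In Sec.~III we describe nucleation inside a gap, and in Sec.~IV we derive the joint distribution. Sections V and VI treat $p^{(0)}(s)$ and the higher spacing distributions. In Sec.~VII we assess the earlier forms, and Sec.~VIII concludes. The Appendix gives the behavior of the nucleation rate for small and large gaps.

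\section{1D Point Island Model}

The substrate is $\mathbb Z$ and is empty at $t=0$. Monomers land at rate $F$ per site and hop at rate $D$ to each neighbor. A monomer that lands or hops on an island is absorbed. One that lands or hops on another monomer forms a new island there. We set $D=1$, so that $F=1/R$, and define
\begin{equation}
\xi=(R/\theta)^{1/4}=(F^2t)^{-1/4},\qquad \ell_*=R^{1/3},\qquad \tau=\theta R^{1/3}=t/\ell_*^2=(\ell_*/\xi)^4 .
\end{equation}
We work in the aggregation regime, meaning $\theta\le1$ and $\tau\ge\tau_0$, where $\tau_0$ is a large constant depending only on $k$. Then $\tau^{3/4}\le\xi\le\ell_*$.

We attach to each deposition a \emph{walker}, a random walk that continues forever and ignores the others. The walkers form a Poisson process, and each monomer follows its walker until it is immobilized. At any finite time there are unvisited sites arbitrarily far out on both sides, so the dynamics is well defined.

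Given a finite set of sites $U$, keep only the walkers deposited in $U$ and kill each when it leaves $U$. We call these the $U$-walkers. Let $Q_U(t)$ be the probability that no two of them have met by time $t$. The exact nucleation rate of $U$ is
\begin{equation}
\Lambda(U)=-\lim_{t\to\infty}t^{-1}\ln Q_U(t).
\end{equation}
The limit exists (Sec.~III\,B), increases with $U$, and is additive over the intervals that make up $U$. For $U=\{1,\dots,\ell-1\}$, the interior of a gap of length $\ell$, we write $Q_\ell$ and $\Lambda(\ell)$. The following observation links these quantities to the full model.
\begin{quote}
(A) If $U$ contains no island at time $u$, then no two $U$-walkers have met by time $u$.
\end{quote}
Indeed, no monomer has then been immobilized in $U$. The living $U$-walkers are therefore true monomers, and a meeting would have made an island.

Take sites $0=z_0<z_1<\dots<z_{k+1}=L$ and put $\ell_j=z_{j+1}-z_j$. Let $\rho_k(\ell_0,\dots,\ell_k)$ be the probability that at time $t$ the islands in $[0,L]$ are exactly these sites. Then
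\begin{equation}\label{sum}
p^{(k)}(s)=N^{-2}\sum_{\ell_0+\dots+\ell_k=S}\rho_k(\ell_0,\dots,\ell_k).
\end{equation}
Fix $\epsilon>0$, and call the configuration \emph{balanced} if every $\ell_j\ge\epsilon L$. Our main result is that, for every balanced configuration,
\begin{equation}\label{main}
\rho_k(\ell_0,\dots,\ell_k)=\frac{L^{2k+2}}{\max(L,\xi)^{3k+4}}\,
\exp\Big[-t\sum_{j=0}^k\Lambda(\ell_j)+O\Big(1+\frac{L}{\ell_*}\Big)\Big].
\end{equation}
The constant in the error term depends only on $k$ and $\epsilon$, and not on $R$, $\theta$ or $L$.

Below, $c$ and $C$ are positive constants that depend only on $k$, and on $\epsilon$ where balance is assumed. We write $X\asymp Y$ for $cY\le X\le CY$. We write $X\lesssim Y$ for $X\le e^{C(1+L/\ell_*)}Y$, which is the precision of Eq.~(\ref{main}). Sums over walkers are evaluated with the Mecke formula \cite{lp}: one integrates the selected walkers against their intensity, and replaces the remaining ones by an independent copy of the whole Poisson process.

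\section{Description of the nucleation}

\subsection{Pairs of monomers}

A \emph{history} consists of the trajectories of two walkers from their depositions to their first meeting. Its \emph{age} is that of the older walker. The expected number of pairs that first meet at a given site during $dT$ is $d\m\,dT$, where $\m$ is a measure on histories, here restricted to ages at most $T$.

The walk is symmetric, so $\m$ is easy to describe backward in time from a meeting at the origin. Two walkers start at $(X,Y)=(0,1)$ or $(-1,0)$ and run without meeting. Either one is removed, with weight $F\,du$. The other continues and is removed with weight $F\,du'$. Deposition on top of a monomer adds a direct term, in which a single walker starts at $0$ and is removed with weight $F^2du'$.

For $r\ge1$, let $\mathcal C_r$ be either the set of histories contained in $[-r,r]$ or the set of those with age at most $r^2$. Mark a site at distance $a\ge1$ from the origin. Let $\zeta$ be the backward time of the first visit to it, with $\zeta=\infty$ if there is none. We claim that
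\begin{align}
\m(\mathcal C_r)&\le CF^2r^3,\label{m1}\\
\m(\mathcal C_r,\ \zeta=\infty)&\le CF^2a^2r,\label{m2}\\
\int_{\mathcal C_r}\min(\zeta,\mathrm{age})\,d\m&\le CF^2a^2r^3.\label{m3}
\end{align}

The mean exit time of a walker from $(0,n)$, starting at $x$, is $x(n-x)/2$. Under either restriction $\mathcal C_r$, a walker can therefore run for a mean time at most $Cr^2$. This becomes $Cxr$ if it must also avoid a site at distance $x$. (For the age restriction, add a barrier at distance $\lceil r\rceil$ on the other side. It is reached first with probability at most $x/r$.) The same estimate for $Y-X$ shows that two walkers at distance $d$ run without meeting for a mean time at most $Cdr$. Their total remaining weight is thus at most $CF^2dr^3$, which gives Eq.~(\ref{m1}).

Now measure positions from the marked site, with the walkers on its right. The function $v=x(y-x)(x+2y)/2$ is nonnegative for $0\le x\le y$, and its lattice Laplacian is $-(x+y)$. If $\sigma$ is the exit time from $0<X<Y$, it follows that
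\begin{equation}\label{wedge}
\E\int_0^\sigma(X+Y)\,du\le v(X_0,Y_0)\le Ca^2 .
\end{equation}
After the first removal, the remaining weight is at most $CFr(X+Y)$. The direct term is at most $CF^2ar$. This proves Eq.~(\ref{m2}).

The left side of Eq.~(\ref{m3}) is the integral over $w$ of the weight of histories that are older than $w$ and have avoided the marked site until then. If one walker is left at time $w$, its remaining weight is at most $CFr^2$. This case contributes at most $Cr^2$ times the left side of Eq.~(\ref{m2}). If two are left, their remaining weight is at most $CF^2(X+Y)r^3$, and Eq.~(\ref{wedge}) completes the proof.

We also need a lower bound. For integers $1\le a\le b$,
\begin{equation}\label{m4}
\m\big(\text{contained in }(-a,b),\ \mathrm{age}\le b^2\big)\ge cF^2a^2b .
\end{equation}
If an exit time $\sigma$ has mean at most $w$ from every starting point, then $\E\sigma\le\E\min(\sigma,w)+w\Pr(\sigma>w)\le2\E\min(\sigma,w)$. Hence a walker starting at $|x|<a/2$ stays in $(-a,b)$ for a mean time at least $ab/16$, even when that time is capped at $b^2/2$. For $a<4$ the direct term now gives Eq.~(\ref{m4}).

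For $a\geq4$, stop the two walkers at the time $\sigma$ when they meet or one of them leaves $(-a/2,a/2)$. Optional stopping gives
\[
\E(Y-X)_\sigma=1,\qquad \E(Y-X)_\sigma^2=\E(X^2+Y^2)_\sigma=1+4\E\sigma .
\]
Thus $\Pr(X_\sigma\ne Y_\sigma)\le4(1+4\E\sigma)/a^2$, and the Cauchy--Schwarz inequality gives $1\le4(1+4\E\sigma)^2/a^2$. So $\E\sigma\ge a/16$, and capping $\sigma$ at $a^2/2$ loses at most a factor 2. Multiplying the weights of the two stages proves Eq.~(\ref{m4}).

For an integer $b\geq 1$, let $\mathcal H_b$ be the set of histories of age at most $b^2$ that visit between $c_0b$ and $b$ sites. Apply Eq.~(\ref{m4}) with both lengths equal to $\lceil b/2\rceil$, and subtract the narrow histories using Eq.~(\ref{m1}). For a small fixed $c_0$ we get
\begin{equation}\label{m5}
\m(\mathcal H_b)\ge cF^2b^3 .
\end{equation}

\subsection{Survival of a gap}

A large gap holds many monomers at once, so pairs alone do not describe it. For a class $\mathcal F$ of trajectories of $U$-walkers, with expected number $\nu$, define
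\[
Z(\mathcal F)=e^{\nu}\Pr(\text{no two walkers in $\mathcal F$ meet}).
\]
This is the grand partition function of a gas of mutually avoiding trajectories. It increases with $\mathcal F$, it is at most $e^\nu$, and $Z(\mathcal F\cup\mathcal F')\le Z(\mathcal F)Z(\mathcal F')$.

Consider the walkers alive at time $t$ in a gap of length $\ell$, followed up to that time. The $n$th term of their partition function is an integral over $n$ ordered deposition times. The integrand is $[F(\ell-1)]^n$ times the probability that walkers deposited at uniform positions neither meet nor exit. Between depositions, $j$ such walkers evolve as free fermions \cite{fisher}, whose eigenfunctions are determinants of sines. Their lowest eigenvalue is
\[
\lambda_j=\sum_{p=1}^{j}4\sin^2\frac{\pi p}{2\ell}\ \ge\ \frac{j^3}{\ell^2},\qquad j<\ell,
\]
and the terms with $n\geq\ell$ vanish. Measure the density of the positions in the $L^2$ norm of the uniform probability measure. A deposition does not increase this norm, and the norm bounds the total probability. Integrating over the times gives
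\begin{equation}\label{W}
Z(\text{alive at }t)\le\sum_{n<\ell}\prod_{j=1}^n\frac{F\ell}{\lambda_j}\le\sum_{n\ge0}\frac{(F\ell^3)^n}{(n!)^3}\le W_\ell\equiv\exp\min\Big(F\ell^3,\frac{3\ell}{\ell_*}\Big).
\end{equation}

Let $q_\ell(t)$ be the probability that there has been no meeting and that no walker is alive at time $t$. The walkers that are dead at $t$ are independent of those alive, so $q_\ell\le Q_\ell\le W_\ell\,q_\ell$. Splitting the time interval gives $Q_\ell(t+u)\le Q_\ell(t)Q_\ell(u)$ and $q_\ell(t+u)\ge q_\ell(t)q_\ell(u)$. By subadditivity both functions have the same decay rate $\Lambda(\ell)$, and for all $t$
\begin{equation}\label{sand}
W_\ell^{-1}e^{-\Lambda(\ell)t}\le q_\ell(t)\le e^{-\Lambda(\ell)t}\le Q_\ell(t)\le W_\ell\,e^{-\Lambda(\ell)t}.
\end{equation}

\subsection{Dependence of the rate on the gap length}

Let $U\subset U'$, where $U'$ is the interior of a gap of length $n$, and take an integer $b\le\ell_*$. Let $\mathcal B$ be the set of spatial translates of histories in $\mathcal H_b$ that lie in $U'$ but not entirely in $U$. Write $\m(\mathcal B)$ for their total weight. Then
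\begin{equation}\label{incr}
\Lambda(U')-\Lambda(U)\ge c\,e^{-5n/\ell_*}\,\m(\mathcal B).
\end{equation}

To see this, let $\sigma$ be the time of the first meeting of $U'$-walkers, and let $u$ be the deposition time of the older partner. Let $H$ be the event that
\begin{enumerate}
\item[(i)] the history of this meeting is in $\mathcal B$;
\item[(ii)] no other $U'$-walker is alive at any time in $[u,\sigma+b^2]$;
\item[(iii)] both partners have been outside $U$ by time $\sigma+b^2$.
\end{enumerate}
Given (i), one partner has been outside $U$ by time $\sigma$. The other is then within distance $b$ of a site outside $U$, so (iii) has conditional probability at least $c$.

On $H$, the $U$-walkers have not met by time $\sigma+b^2$, and none of them is alive then. The strong Markov property gives
\[
Q_U(t)\ge\E\big[Q_U(t-\sigma-b^2);\,H,\ \sigma+b^2\le t\big].
\]
By Eq.~(\ref{sand}), $\liminf_{t\to\infty} e^{\Lambda(U)t}Q_U(t)$ is positive and finite. Fatou's lemma therefore yields
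\[
1\ge\E\big[e^{\Lambda(U)\sigma};H\big]\ge c\,e^{-2Fnb^2}\m(\mathcal B)\int_0^\infty e^{\Lambda(U)u}q_n(u)\,du .
\]
Equation (\ref{incr}) follows from Eq.~(\ref{sand}) and $Fb^2\le1/\ell_*$.

We use two cases. When one site is added to a gap of length $\ell$, take $b=\min(\ell,\lfloor\ell_*\rfloor)$. Each history in $\mathcal H_b$ then has one translate in $\mathcal B$. When gaps of lengths $\ell\le\ell'$ are joined, the same choice of $b$ gives at least $c_0b$ translates. Since $b\ge c\ell e^{-\ell/\ell_*}$,
\begin{align}
\Lambda(\ell+1)-\Lambda(\ell)&\ge c\,e^{-C\ell/\ell_*}F^2\ell^3,\label{grow}\\
\Lambda(\ell+\ell')-\Lambda(\ell)-\Lambda(\ell')&\ge c\,e^{-C\ell'/\ell_*}F^2\ell^4.\label{join}
\end{align}

The remaining properties of $\Lambda$ are proved in the Appendix. The two-monomer rate $\omega(\ell)$ is the total weight of the histories that fit in the gap. It satisfies
\begin{equation}\label{omega}
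\omega(\ell)=F^2\big[\mu\ell^4+O(\ell^3)\big],\qquad \mu\approx0.0391 .
\end{equation}
The exact rate obeys $\Lambda(\ell)\le\omega(\ell)$ for every $\ell$, and
\begin{align}
&\omega(\ell)-\Lambda(\ell)\asymp F^3\ell^7 &&(2\le\ell\le\ell_*),\label{small}\\
&0\le F(\ell-1)-\Lambda(\ell)\le C/\ell_*^2 &&(\text{all }\ell).\label{large}
\end{align}
As $\ell$ and $R$ tend to infinity, uniformly in $\ell/\ell_*$,
\begin{equation}\label{scal}
\Lambda(\ell)=[1+o(1)]\,\ell_*^{-2}\,\Phi(\ell/\ell_*).
\end{equation}
The function $\Phi$ contains no parameters. As $x$ grows, $\Phi(x)/x^4$ is nonincreasing from the initial value $\mu$, and $\Phi(x)/x$ is nondecreasing with limit 1.

\section{Joint distribution of consecutive gaps}

\subsection{Island density}

We first need the familiar law $N\asymp1/\xi$ \cite{pvw}, for which we give a short proof. Equations (\ref{sand}) and (\ref{grow}) imply
\begin{equation}\label{void}
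Q_\ell(u)\le\exp(1-cF^2\ell^4u),\qquad 2\le\ell\le\ell_* .
\end{equation}
Let $n_u$ be the length of the gap containing the origin at time $u$, with $n_u=0$ if the origin is an island. By (A), $\Pr(n_u\ge2\ell)\le2Q_\ell(u)$. Hence $\E\min(n_u,\ell_*)^3\le C+C(F^2u)^{-3/4}$.

Assign each island to the older of the two monomers that formed it. A monomer landing in a gap of length $n$ can play this role only if another lands in that gap before its walker exits. This has probability at most $Fn^3/8$. For every $t$ with $F^2t\le1$ we conclude that
\begin{equation}\label{N}
N(t)\le F\int_0^t\E\min(1,Fn_u^3)\,du\le C(F^2t)^{1/4}.
\end{equation}
Conversely, (A) gives $1-N\ell\le Q_\ell(t)$. The right side is at most $1/2$ when $\ell$ is a large fixed multiple of $\xi$, and such an $\ell$ is below $\ell_*$ because $\tau\ge\tau_0$. Thus $N\asymp1/\xi$ and $s\asymp S/\xi$.

\subsection{Lower bound}

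Put $M=2\max(L,\xi)$ and $U_0=[0,L]\setminus\{z_0,\dots,z_{k+1}\}$, so that $\Lambda(U_0)=\sum_j\Lambda(\ell_j)$. We show that every configuration satisfies
\begin{equation}\label{lower}
\rho_k\gtrsim\frac1M\prod_{j=0}^k\frac{\ell_j^2}{M^3}\;e^{-t\Lambda(U_0)} .
\end{equation}
Once the $k+1$ gaps exist and are free of monomers, they survive until $t$ with probability at least $e^{-t\Lambda(U_0)}$, by Eq.~(\ref{sand}). It remains to create them.

Suppose first that $M\le\epsilon_0\ell_*$. Set $b=\lceil M\rceil$ and $t_0=\eta/(F^2M^4)\leq\eta t$. We choose $\eta$ small, then an integer $K$ large, and then $\epsilon_0$ small. Each of the following events then fails with probability at most $1/4$.
\begin{enumerate}
\item[(i)] At time $t_0$ there is no island in $[-b,2b]$. By Eq.~(\ref{N}), this fails with probability at most $C\eta^{1/4}$.
\item[(ii)] At time $t_0/2$ there are islands in both $[-Kb,0)$ and $(0,Kb]$. By Eq.~(\ref{void}), this fails with probability at most $Ce^{-c\eta K^4}$.
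\item[(iii)] No walker present at time $t_0$ has stayed in $[-Kb,Kb]$ for the second half of its age. By time reversal and the formula for the mean exit time, the expected number of such walkers is at most $CF(Kb)^3$.
\end{enumerate}
When all three hold, $[-b,2b]$ lies at time $t_0$ in a gap of length $n\le2Kb$ that contains no monomers.

Divide $[t_0,2t_0]$ into $k+2$ equal windows. Each is longer than $2b^2$ if $\epsilon_0$ is small. We ask for a pair of age at most $b^2$ to meet at $z_j$ in the second half of window $j$, for $j=0,\dots,k+1$. The pair for $z_0$ must stay in $(-b,b)$, and the pair for $z_{j+1}$ must stay in $(z_j,z_{j+1}+b)$. By Eq.~(\ref{m4}), their weights are at least
\[
ct_0F^2b^3\asymp1/M\qquad\text{and}\qquad ct_0F^2\ell_j^2b\asymp\ell_j^2/M^3 .
\]

Kill the other walkers deposited in this gap when they reach its ends. We ask that none be alive during the life of a selected pair or at time $2t_0$, and that no two of them meet. The first condition excludes a class of trajectories with expected number at most $CFn^3\le C$. Given the first, the second has probability at least $Q_n(t_0)\ge e^{-\omega(n)t_0}\ge c$.

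Under these conditions the desired gaps exist and are empty at time $2t_0\le t$. The selected pairs are the parents of the new islands, so at most one selection can qualify. Its probability therefore equals the expected number given by the Mecke formula, and Eq.~(\ref{lower}) follows.

If $M>\epsilon_0\ell_*$, we start from the empty lattice, with $b=\lceil\ell_*\rceil$ and $k+2$ windows of length $2b^2$. They end at a time $t_1\le t$. Select pairs as before, confining the pair for $z_{j+1}$ to $(z_{j+1}-\min(\ell_j,b),\,z_{j+1}+b)$. The weights are at least $c/\ell_*$ and $c\min(\ell_j,b)^2/\ell_*^3$, which are at least $c/M$ and $c\ell_j^2/M^3$. We ask that no other walker visit $[-b,L+b]$ before $t_1$. The expected number of visitors is at most $CFt_1(L+b+\sqrt{t_1})\le C(1+L/\ell_*)$. This proves Eq.~(\ref{lower}) in the second case.

\subsection{Upper bound}

An island can appear late only if a region larger than $U_0$ stayed free of islands until its parents arrived. The cost of that larger region fixes the prefactor in Eq.~(\ref{main}).

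Suppose that the pair forming $z_j$ meets at time $T_j\le t$. The sites that it visits during $[T_j/2,T_j]$ form an interval containing $z_j$, and none of them is an island at time $T_j/2$. Let the \emph{reach} $r_j$ be their greatest distance from $z_j$. Let $J_j$ be the part of this interval within distance $r_*=\max(M,\ell_*)$ of $z_j$. Define
\[
\delta_j=\Lambda(U_0\cup J_j)-\Lambda(U_0),\qquad U(u)=U_0\cup\bigcup_{j:\,T_j/2\geq u}J_j .
\]
The set $U(u)$ contains no island at time $u$. It is constant on each of at most $k+3$ time intervals, and its extent is at most $L+2r_*$.

Apply (A) and Eq.~(\ref{sand}) to the walkers deposited in each of these time intervals, leaving out the selected pairs. Different intervals are independent, and the product of the factors $W$ is $\lesssim1$. Since $\Lambda$ increases with $U$,
\[
\int_0^t\Lambda(U(u))\,du-t\Lambda(U_0)\ge\max_j\frac{\delta_jT_j}{2}\ge\sum_j\frac{\delta_jT_j}{2k+4}.
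\]
The Mecke formula now gives
\begin{equation}\label{mecke}
\rho_k\lesssim e^{-t\Lambda(U_0)}\int\prod_{j=0}^{k+1}dT_j\,d\m_j\,e^{-\delta_jT_j/(2k+4)},
\end{equation}
where history $j$ has age at most $T_j\le t$.

We may also keep a constraint in this integral. If $z_f$ is the first of the islands to form, no other pair visits $z_f$ after $T_f$. In the notation of Sec.~III\,A, this says $\zeta\geq T_j-T_f$, with $a\le L$. For fixed $f$ and $T_f$ the integral still factorizes.

To estimate one factor, cut both backward trajectories to half their duration. This only relaxes the conditions of avoidance, and it changes $du\,du'$ by a factor of at most 4. A history with reach at most $r$ becomes a member of $\mathcal C_r$. Now take a group of histories and times for which the reach is at most $r$, or the age is at most $r^2$. Suppose that on this group the exponential in Eq.~(\ref{mecke}) is bounded by a function of $T_j$ with integral $w$. By Eqs.~(\ref{m1})--(\ref{m3}), the group contributes at most
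\begin{equation}\label{group}
CF^2r^3w\quad\text{(unconstrained)},\qquad CF^2L^2(rw+r^3)\quad\text{(constrained)}.
\end{equation}
The two constrained terms come from $\zeta=\infty$ and from $T_j-T_f\le\zeta<\infty$.

Consider first $r_j>M$. If $r_j>r$ and $M\le r\le r_*$, then $J_j$ lengthens one of the two outer gaps by at least $r/2$. Equation (\ref{grow}) gives $\delta_j\gtrsim F^2r^4$. For $r=2^nM\le r_*$, the group $r<r_j\le2r$ thus has $w\lesssim1/(F^2r^4)$. Since $F^2r^6\lesssim1$, its contributions in Eq.~(\ref{group}) are $\lesssim1/r$ and $\lesssim L^2/r^3$.

If $r_j>r_*$, then $\delta_j\gtrsim\ell_*^{-2}$. Group these histories by $n\le T_j/\ell_*^2<n+1$. Equation (\ref{group}) applies with $r=\ell_*\sqrt{n+1}$ and $w=\ell_*^2e^{-\kappa n}$, where $\kappa\gtrsim1$. The sums over $n$ are $\lesssim1/\ell_*$ and $\lesssim L^2/\ell_*^3$. Altogether, histories with $r_j>M$ contribute
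\begin{equation}\label{far}
\lesssim1/M\quad\text{(unconstrained)},\qquad\lesssim L^2/M^3\quad\text{(constrained)}.
\end{equation}

For $r_j\le M$ we may take $r=M$ and $w=t$. When $L\le\xi$, Eq.~(\ref{group}) again gives the bounds (\ref{far}), because $F^2t=\xi^{-4}$ and $F^2\xi^6\le1$. One factor in Eq.~(\ref{mecke}) is unconstrained and $k+1$ are constrained. Summing over $f$, we find for every configuration
\begin{equation}\label{upsmall}
\rho_k\le C\,L^{2k+2}\xi^{-3k-4}e^{-t\Lambda(U_0)}\qquad(L\le\xi).
\end{equation}
When $L\ge\xi$ we drop the constraint. Each factor is $\lesssim(L/\xi)^4/L$, so for every configuration
\begin{equation}\label{crude}
\rho_k\lesssim(L/\xi)^{4k+8}L^{-k-2}e^{-t\Lambda(U_0)}\qquad(L\ge\xi).
\end{equation}

Finally, let $L\geq\xi$ and let the configuration be balanced. We improve the estimate for $r_j\le M=2L$. For an inner island, $J_j$ joins two gaps, so $\delta_j\gtrsim F^2L^4$ by Eq.~(\ref{join}). Then $w\lesssim1/(F^2L^4)$, and the contribution is $\lesssim1/L$.

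For the outer island $z_0$, suppose that $J_0$ lengthens the first gap to the left by $a$ sites, with $2^n\le a<2^{n+1}$. Equation (\ref{grow}) gives $\delta_0\gtrsim F^2L^32^n$. The halved history avoids the site $-2^{n+1}$, so by Eq.~(\ref{m2}) these histories have weight at most $CF^24^nL$. Integration over $T_0$ gives a contribution $\lesssim2^n/L^2$. The sum over $2^n\le M+1$ is $\lesssim1/L$. The island $z_{k+1}$ is treated in the same way.

Hence $\rho_k\lesssim L^{-k-2}e^{-t\Lambda(U_0)}$ in this case. Together with Eqs.~(\ref{lower}) and (\ref{upsmall}), this proves Eq.~(\ref{main}).

\section{Nearest-neighbor spacing distribution $p^{(0)}(s)$}

A single gap is always balanced. Equations (\ref{sum}) and (\ref{main}) give, for every $S\ge1$,
\begin{equation}\label{p0}
p^{(0)}(s)=\min(s^2,s^{-2})\,\exp\big[-t\Lambda(S)+O(1+S/\ell_*)\big].
\end{equation}
In particular, $p^{(0)}(s)\asymp s^2$ for $s\le1$, down to the lattice spacing.

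For $s\ge1$ and $S\le\ell_*$ we insert Eqs.~(\ref{omega}) and (\ref{small}). Note that $tF^3S^7\asymp s^7\tau^{-3/4}$. The lattice correction is $O(s^3/\xi)=O(s^3\tau^{-3/4})$, which is bounded for bounded $s$ and is dominated by the $s^7$ term for large $s$. Therefore
\begin{equation}\label{cramer}
p^{(0)}(s)\asymp s^{-2}e^{-Bs^4+\Delta(s)},\qquad B=\frac{\mu}{(N\xi)^4}\asymp1,\qquad \Delta(s)\asymp\frac{s^7}{\tau^{3/4}} .
\end{equation}
The correction $\Delta$ is positive and is bounded on both sides. The form $s^{-2}e^{-Bs^4}$ found by GW is thus accurate within a bounded factor if and only if
\begin{equation}\label{window}
s=O\big(\tau^{3/28}\big)=O\big(\theta^{3/28}R^{1/28}\big).
\end{equation}
Larger gaps are more frequent than that form predicts.

For $S\ge\ell_*$, Eq.~(\ref{large}) gives $t\Lambda(S)=\theta S+O(\tau)$. At fixed $R$ and $\theta$, all sufficiently large $S$ then satisfy
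\begin{equation}\label{expo}
\ln p^{(0)}(s)=-\theta S\,\big[1+O(1/\tau)\big].
\end{equation}
The ultimate tail is a simple exponential. To leading order in the exponent, it equals the probability $e^{-\theta S}$ that nothing lands in the gap.

\section{Higher spacing distribution functions}

We now take $k\geq1$. For $k+1\le S\le\xi$ the sum (\ref{sum}) has $\asymp S^k$ terms, and for small $\epsilon$ a positive fraction of them are balanced. Equations (\ref{main}) and (\ref{upsmall}) give
\begin{equation}\label{smalls}
p^{(k)}(s)\asymp s^{3k+2}.
\end{equation}
GPE obtained this power from the IIA. Equation (\ref{smalls}) establishes it for the model itself, and in particular gives $P(s)\asymp s^5$ for small $s$.

For $S\ge\xi$ we need some regularity of $\Lambda$. The monotonicity properties of $\Phi$ imply that it is locally Lipschitz, with $0\le\Phi'(y)\le4\Phi(y)/y\le4\Phi(x)/x$ for almost every $y\le x$. With Eq.~(\ref{scal}), and $\Lambda\le\omega$ for gaps of bounded length, we obtain
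\begin{equation}\label{reg}
|\Lambda(\ell)-\Lambda(\ell')|\le\Lambda(S)\,\big[4|\ell-\ell'|/S+o(1)\big],\qquad\ell,\ell'\le S,
\end{equation}
uniformly as $\tau\to\infty$. Let $\Lambda_{\min}$ be the least value of $\sum_j\Lambda(\ell_j)$ among the terms of Eq.~(\ref{sum}). Some $\ell_j$ is at least $S/(k+1)$, so
\[
t\Lambda_{\min}\asymp t\Lambda(S)\asymp\min(s^4,\tau S/\ell_*).
\]

Equation (\ref{crude}) gives $\ln p^{(k)}\le-t\Lambda_{\min}+O(1+|\ln s|+S/\ell_*)$. By Eq.~(\ref{reg}), there are $\asymp S^k$ balanced configurations whose total rate exceeds $\Lambda_{\min}$ by a relative amount $O(\epsilon)+o(1)$. Equation (\ref{main}) then gives the matching lower bound, since $\epsilon$ is arbitrary. As $s$ and $\tau$ tend to infinity, at any relative speed,
\begin{equation}\label{ldp}
-\ln p^{(k)}(s)=[1+o(1)]\,\tau\min_{x_0+\dots+x_k=S/\ell_*}\ \sum_{j=0}^k\Phi(x_j),
\end{equation}
where $x_j\geq0$. This also holds for $k=0$, so one function describes the crossover of all the spacing distributions. Likewise, Eqs.~(\ref{main}), (\ref{large}) and (\ref{crude}) extend Eq.~(\ref{expo}) to every $k$.

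We can now test the IIA, which replaces $\rho_k/N$ by $\prod_j[\rho_0(\ell_j)/N]$. Let $\xi\le S\le\bar x\ell_*$ for any fixed $\bar x$, and allow the constants and $\tau_0$ to depend on $\bar x$. We first show that balanced configurations dominate.

Suppose that some $\ell_j\le2\epsilon S$. Merging this gap with a neighbor raises the total rate by at most $[C\epsilon+o(1)]F^2S^4$, by Eq.~(\ref{reg}). Halving the longest gap then lowers it by at least $cF^2S^4$, by Eq.~(\ref{join}). These two constants do not depend on $\epsilon$. For small $\epsilon$ and large $\tau$, every such configuration therefore has total rate at least $\Lambda_{\min}+2c_1F^2S^4$, with $c_1>0$.

It follows that a minimizer has all $\ell_j>2\epsilon S$. By Eq.~(\ref{reg}), it is surrounded by $\asymp S^k$ balanced configurations with total rate at most $\Lambda_{\min}+c_1F^2S^4$. By Eq.~(\ref{crude}), the ratio of the unbalanced part of the sum (\ref{sum}) to the balanced part is at most $Cs^{4k+8}e^{-cs^4}\le C$. The same argument applies to the IIA sum, because $\rho_0(\ell)\le C\xi^{-2}e^{-t\Lambda(\ell)}$.

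On balanced configurations the exponential factors of the two sums agree. Their prefactors are $N^{-1}S^{-k-2}$ and $(NS^2)^{-k-1}$, whose ratio is $s^k$. For $S\le\xi$, both sums are of order $s^{3k+2}$. We conclude that
\begin{equation}\label{iia}
p^{(k)}(s)\asymp(1+s)^k\,p^{(k)}_{\rm IIA}(s),\qquad k+1\le S\le\bar x\ell_* .
\end{equation}
The extra factor has a simple meaning. The islands bounding a large gap formed early, when the island density was of order $1/S$, and they make up a fraction $1/s$ of all islands. The IIA pays this price twice for each of the $k$ inner islands.

For $1\le s\le\tau^{3/28}$ the sum can be evaluated, since $t\Lambda(\ell_j)=B(N\ell_j)^4+O(1)$. The summand peaks at equal lengths, with a width $\asymp\xi/s$ in each of $k$ directions. This width exceeds the lattice spacing, and Laplace's method gives
\begin{equation}\label{pk}
p^{(k)}(s)\asymp s^{-2k-2}\exp\Big[-\frac{Bs^4}{(k+1)^3}\Big],\qquad P(s)\asymp s^{-4}e^{-2Bs^4}.
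\end{equation}
The convolution of the exact gap distribution would give $s^{-5}e^{-2Bs^4}$ for the capture zones.

\section{Viability of the GWS and of the two-regime model}

The GWS for this model is $P(s)\propto s^4e^{-b s^2}$ \cite{pe}. Equations (\ref{smalls}) and (\ref{ldp}) exclude both of its limiting behaviors. They say nothing against its use as a fit near the peak, which is the use that GPE recommend.

To compare with the two-regime model, define the effective exponent $\gamma(x)=\log_2[\Phi(2x)/\Phi(x)]$. It is continuous and lies between 1 and 4. It tends to 4 as $x\to0$ and to 1 as $x\to\infty$. The value 5 of Ref.~\cite{bm} is never reached. The value 3 is reached, but only as an intermediate value at $S\asymp\ell_*$, that is, at
\begin{equation}
s\asymp\tau^{1/4}=\theta^{1/4}R^{1/12}.
\end{equation}
The decrease of $\gamma$ with gap size that GPE reported is therefore a true property of the model. However, it does not occur at a fixed value of $s$, and $\exp(-Bs^3)$ is not the tail in either order of the limits $s\to\infty$ and $R\to\infty$.

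For $R=10^6$ and $\theta=0.5$, values used by GPE, one has $\tau^{3/28}\approx1.5$ and $\tau^{1/4}\approx2.7$. Such small powers of $R$ make it plausible that simulations would show an almost fixed crossover. This comparison is only indicative, since we have not evaluated the constants.

\section{Conclusions}

Equation (\ref{main}) expresses the joint distribution of consecutive gaps through the exact nucleation rate of a single gap. It holds for the lattice dynamics throughout the aggregation regime. The spacing distributions rise as $s^{3k+2}$, and they fall as $s^{-2k-2}\exp[-Bs^4/(k+1)^3]$ in the window (\ref{window}). They then cross over, through the function $\Phi$, to a simple exponential. Adjacent large gaps are positively correlated, and up to the crossover length the IIA misses a factor of order $s^k$.

Our bounds do not determine the amplitudes, or the shape of the distributions near their peaks. For $S\gg\ell_*$ they fix the exponent with relative error $O(1/\tau)$ but do not resolve the power-law prefactor. We have no closed form for $\Phi$, and we have treated only $i=1$.

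\appendix
\section{Behavior of $\Lambda(\ell)$ for small and large gaps}

\subsection{Two-monomer rate}

Let $h_\ell(x,y)$ be the probability that walkers starting at $x$ and $y$ meet before either leaves the gap. The stationary density of walkers is $Fx(\ell-x)/2$. Counting pairs at the deposition of the younger walker gives
\[
\omega(\ell)=\frac{F^2}{2}\sum_{x,y=1}^{\ell-1}x(\ell-x)\,h_\ell(x,y).
\]
Let $h$ be the bounded harmonic function in the triangle $0<x<y<1$ that equals 1 on the diagonal and 0 on the legs. Extend it symmetrically to the square.

Let $d$ be the distance, in lattice units, from a point of the lattice triangle to the nearer acute corner. By reflection in the sides, $h(x/\ell,y/\ell)$ continues as a bounded harmonic function to a disk of radius $cd$. Its gradient is therefore $O(1/d)$, and its lattice Laplacian is $O(d^{-4})$. The mean exit time from the triangle is $O(d^2)$, because $x(y-x)/2$ and its mirror image have Laplacian $-1$. By the symmetry of the Green function,
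\[
\sum_{x<y}|h_\ell(x,y)-h(x/\ell,y/\ell)|\le C\sum_{x<y} d^{-4}d^{2}\le C\ln\ell .
\]
Replacing the sum by an integral now gives Eq.~(\ref{omega}), with
\[
\mu=\frac12\int_0^1\!\!\int_0^1x(1-x)\,h(x,y)\,dx\,dy=\frac{24}{\pi^4}\sum_{n\ \mathrm{odd}}\frac{\mathrm{sech}^2(n\pi/2)}{n^4}.
\]
The series is due to GW \cite{gw}, whose constant is $2\mu$ because they take $D=1/2$. Our proofs use only $\mu>0$.

\subsection{Small gaps}

Consider the event that the first meeting is that of a pair during whose life no other walker is alive. Its probability is at most 1, so
\[
1\ge\int_0^\infty q_\ell(u)\,du\int e^{-F\ell\,\mathrm{age}}\,d\m\ \ge\ \frac{\omega(\ell)-CF^3\ell^7}{W_\ell\,\Lambda(\ell)} .
\]
Here the second integral runs over all histories in the gap, and we used Eq.~(\ref{m3}) with an end of the gap as the marked site. For $\ell\le\ell_*$ this gives $\omega-\Lambda\le CF^3\ell^7$.

For the opposite inequality we drive all the walkers by common arrows, placed at rate 1 on each directed bond. Walkers are then independent until they meet, and coalesce afterward. The space-time rectangle $\{1,\dots,\ell-1\}\times[0,t]$ splits into basins, as in aggregation with injection \cite{takayasu}. Two points share a basin if their paths merge inside the gap by time $t$.

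There is no meeting exactly when each basin receives at most one monomer. If the basins have areas $A_\alpha$, then
\begin{equation}\label{basin}
Q_\ell(t)=\E\prod_\alpha(1+FA_\alpha)e^{-FA_\alpha}=\E\exp\Big[-\sum_\alpha FA_\alpha\,\varphi(FA_\alpha)\Big],
\end{equation}
where
\[
\varphi(u)=1-\frac{\ln(1+u)}{u}=\int_0^1\frac{uy}{1+uy}\,dy
\]
is increasing and concave, with $\varphi(0)=0$. We have $\sum_\alpha A_\alpha=(\ell-1)t$. Moreover, $\frac12F^2\E\sum_\alpha A_\alpha^2$ is the expected number of pairs that meet, which is at most $\omega t$. Apply Jensen's inequality to the exponential, and then to $\varphi$ with the areas as weights. Letting $t\to\infty$ gives
\begin{equation}
\Lambda(\ell)\le F(\ell-1)\,\varphi\Big(\frac{2\omega(\ell)}{F(\ell-1)}\Big).
\end{equation}
Since $\varphi(u)\le u/2$, we have $\Lambda\le\omega$. The argument of $\varphi$ is $\asymp F\ell^3$, and $\varphi(u)\le u/2-cu^2$ for bounded $u$. This completes the proof of Eq.~(\ref{small}).

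\subsection{Large gaps}

Let $\mathcal F$ be the class of walkers that are deposited and killed during $[0,t]$. Then $q_\ell(t)=e^{-F(\ell-1)t}Z(\mathcal F)$ and $Z\ge1$. Equation (\ref{large}) follows if we show that $\ln Z(\mathcal F)\le Ct/\ell_*^2$.

Define the depth of a walker as the greatest distance it attains from the nearer end of the gap. The walkers of depth less than $\ell_*$ have expected number at most $2F\ell_*t=2t/\ell_*^2$. For $j\ge0$, consider those with depth in $[r,2r)$, where $r=2^j\ell_*$, and put $w=2^{3j/2}\ell_*^2$.

A walker that lives longer than $w$ is alive at one of the at most $t/w$ times $w,2w,\dots$. It stays in at most two intervals, of total length at most $6r$. Applying Eq.~(\ref{W}) at each of these times, we find that such walkers add at most $(t/w)\,18r/\ell_*=18\cdot2^{-j/2}t/\ell_*^2$ to $\ln Z$.

A walker that lives at most $w$ starts on one of at most $4r$ sites, and moves at least $r/2$ from its starting point within time $w$. By the exponential maximal inequality, this has probability at most $Ce^{-r/(2\sqrt w)}$. The expected number of such walkers is at most $C2^j\exp(-2^{j/4}/2)\,t/\ell_*^2$. Both bounds are summable over $j$, as required.

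\subsection{Scaling function}

Let $R\to\infty$ with $\ell/\ell_*\to x\in(0,\infty)$ and $t=u\ell_*^2$. The number of walkers in the gap has a Poisson limit, and their rescaled paths converge to Brownian motions. Brownian paths that touch each other or a wall almost surely cross at once, and two of them never reach a wall together. Lattice walkers cannot cross without meeting. Hence $Q_\ell(u\ell_*^2)$ converges to the corresponding Brownian probability $\mathcal Q(x,u)$. By Eq.~(\ref{sand}),
\[
\big|\ell_*^2\Lambda(\ell)+u^{-1}\ln Q_\ell(u\ell_*^2)\big|\le 3\ell/(u\ell_*).
\]
It follows that $\ell_*^2\Lambda(\ell)\to\Phi(x)=-\lim_{u\to\infty}u^{-1}\ln\mathcal Q(x,u)$, which is positive by Eq.~(\ref{grow}). Equations (\ref{omega})--(\ref{large}) become
\begin{equation}
\mu x^4-\Phi(x)\asymp x^7\quad(x\le1),\qquad x-C\le\Phi(x)\le x .
\end{equation}
The same estimates give Eq.~(\ref{scal}) along sequences with $\ell/\ell_*\to0$ or $\ell/\ell_*\to\infty$. Passing to subsequences shows that it holds uniformly.

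It remains to prove the two monotonicity properties. Fix $\ell$ and $t$, and regard $Q$ as a function of $F$. For $y\ge1$, concavity gives $\varphi(yu)\le y\varphi(u)$. Equation (\ref{basin}) and Jensen's inequality then give $Q(yF)\ge Q(F)^{y^2}$. So $\Lambda/F^2$ is nonincreasing in $F$.

Next, split the deposition into $n$ independent streams of equal rate. If there is no meeting, there is none after any one stream is deleted. We use the Loomis--Whitney inequality for product measures \cite{finner}: if event $H_j$ does not depend on the $j$th of $n$ independent variables, then $\Pr(\bigcap_jH_j)^{n-1}\le\prod_j\Pr(H_j)$. It gives $Q(F)^{n-1}\le Q((n-1)F/n)^n$. Iteration covers all rational ratios of rates, and the monotonicity of $Q$ in $F$ covers the rest. So $\Lambda/F$ is nondecreasing in $F$.

Finally, put $F=x^3/\ell^3$ and let $\ell\to\infty$. Then $\Lambda/(F^2\ell^4)\to\Phi(x)/x^4$ and $\Lambda/(F\ell)\to\Phi(x)/x$, which proves both properties.

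\end{document}
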